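# A short proof of the strong-coupling limit for fermionic multipolarons in external fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anapolitanos and Hott showed that the ground-state energy of $N$ fermionic Fröhlich polarons in general electric and magnetic fields equals the Pekar–Tomasevich energy up to $O(N^{82/30}\alpha^{42/23})$. We give a short, self-contained proof, with the smaller error $O(N^{29/11}\alpha^{18/11})$. The phonon modes that we keep are the averages of the form factor over the small cubes available to the electrons. Their number does not depend on where the cubes lie, so the electrons need not be divided into clusters. The Poincaré inequality controls all other modes.

## 1. Introduction

### The model and the theorem

Let $\nu\in\mathbb R$ and $A\in L^2_{\rm loc}(\mathbb R^3;\mathbb R^3)$. Let $V$ be a real potential that is form-bounded relative to $-\Delta$ with bound zero. We use only that $V$ is locally integrable and that

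$$|\langle u,Vu\rangle|\le \tfrac14\|\nabla u\|^2+c_V\|u\|^2 .\tag{1}$$

Let $\mathcal F$ be the bosonic Fock space over $\mathfrak h=L^2(\mathbb R^3,dk)$, with number operator $\mathcal N$ and field operators $\phi(f)=a(f)+a^*(f)$. Both $a(f)$ and $\langle f,g\rangle$ are antilinear in $f$. Put

$$A_\alpha(x)=\alpha A(\alpha x),\qquad V_\alpha(x)=\alpha^2V(\alpha x),\qquad v(x)(k)=\frac{e^{-ik\cdot x}}{\sqrt2\,\pi|k|}.$$

The Fröhlich Hamiltonian is the quadratic form

$$H^{(N,\alpha)}=\sum_{j=1}^N\Big[(-i\nabla_j+A_\alpha(x_j))^2+V_\alpha(x_j)+\sqrt\alpha\,\phi(v(x_j))\Big]+\sum_{j<l}\frac{\nu\alpha}{|x_j-x_l|}+\mathcal N$$

on the algebraic tensor product $\mathcal Q=\big(\bigwedge^N C_c^\infty(\mathbb R^3)\big)\otimes\mathcal F_0$. Here $\mathcal F_0$ consists of the vectors with finitely many phonons whose wave functions are smooth and compactly supported in $k$. The ground-state energy $E^{(N,\alpha)}$ is the infimum of this form over unit vectors.

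With $D_j=-i\nabla_j+A(x_j)$, write

$$T=\sum_jD_j^2,\qquad W=\sum_jV(x_j)+\sum_{j<l}\frac{\nu}{|x_j-x_l|},\qquad \mathcal C(\rho)=\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy .$$

For normalized $\psi\in\bigwedge^NC_c^\infty(\mathbb R^3)$, let $\rho_\psi$ be the one-particle density, so that $\int\rho_\psi=N$. The Pekar–Tomasevich functional and energy are

$$\mathcal E(\psi)=\langle\psi,(T+W)\psi\rangle-\mathcal C(\rho_\psi),\qquad E_{PT}^{(N,\alpha)}=\alpha^2\inf_\psi\mathcal E(\psi).$$

**Theorem.** *There is a constant $C$, depending only on $|\nu|$, $c_V$ and $\int_{[0,1]^3}|A|^2$, such that for all $N\ge1$ and $\alpha\ge1$*

$$E_{PT}^{(N,\alpha)}-C\,N^{29/11}\alpha^{18/11}\ \le\ E^{(N,\alpha)}\ \le\ E_{PT}^{(N,\alpha)}.$$

*In particular, $\alpha^{-2}E^{(N,\alpha)}\to E_{PT}^{(N,1)}$ as $\alpha\to\infty$.*

Since $\frac{29}{11}<\frac{82}{30}$ and $\frac{18}{11}<\frac{42}{23}$, this contains the main theorem of Anapolitanos and Hott [AH].

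### Previous results

For one electron without external fields, the limit is due to Donsker and Varadhan [DV]. Lieb and Thomas [LT] gave a simpler, quantitative proof, which was then extended as follows.

| Source | Setting | Error |
|---|---|---|
| Lieb–Thomas [LT] | $N=1$, no fields | $\alpha^{9/5}$ |
| Griesemer–Wellig [GW] | $N=1$, with fields | $\alpha^{9/5}$ |
| Anapolitanos–Landon [AL] | no statistics, no fields | $N^3\alpha^{42/23}$; also $(N\alpha)^{9/5}$ if $\nu>2$ and $\alpha\gtrsim N^4$ |
| Wellig [W] | no statistics, fields for which $E_{PT}$ is subadditive | $N^3\alpha^{42/23}$ |
| Anapolitanos–Hott [AH] | fermions, general fields | $N^{82/30}\alpha^{42/23}$ |

For one electron without fields, much longer arguments identify the correction of order one. This was done by Frank and Seiringer [FS] for a confined model and by Brooks and Seiringer [BS] in $\mathbb R^3$.

To my knowledge, [AH] is the only earlier treatment of the general case. It localizes the electrons by a method of Lieb and Loss [LL2] and groups them into separated clusters by a covering lemma. It then divides the phonon field among the clusters and decouples them by Weyl transformations. Each cluster goes through the three Lieb–Thomas steps: an ultraviolet cutoff, block modes in momentum space, and coherent states. Finally the clusters are reassembled by an approximate subadditivity inequality. Clusters are needed because the block-mode error grows with the *diameter* of the region containing the electrons.

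### What is new

The new ingredient is Lemma 2, a lower bound whose error depends only on the *volume* of that region. It simplifies the proof in two ways.

- **There are no clusters.** The covering lemma, the division of the field, the Weyl transformations, the inter-cluster estimates and subadditivity all disappear. The state stays fully antisymmetric throughout.
- **One estimate replaces both the ultraviolet and the block-mode approximation.** This estimate, Lemma 1, is the Poincaré inequality followed by a geometric series. So a step is saved even for $N=1$.

The proof uses no earlier result on polarons. Beyond basic facts about Fock space, it needs only Hardy's inequality and the diamagnetic inequality $|\nabla|u||\le|(-i\nabla+A)u|$ [LL1, Theorem 7.21].

Several ideas are borrowed. The plan of localizing and then paying a constant for each retained mode is from [LT]. Controlling the other modes by a little kinetic energy goes back to Lieb and Yamazaki [LY]. Treating the retained modes in the Schrödinger representation follows [FS]. Lemma 3 is an IMS localization, and Lemma 4 is a version of the concavity argument in [GW, W, AH].

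## 2. Conventions and the upper bound

**Scaling.** The unitary dilation $x\to x/\alpha$, $k\to\alpha k$ preserves $\mathcal Q$ and turns $H^{(N,\alpha)}$ into

$$H=\alpha^2(T+W)+\alpha\sum_j\phi(v(x_j))+\mathcal N .$$

**Upper bound.** This is Pekar's calculation. For unit vectors $\psi,\eta$ and $w=\int\rho_\psi(x)v(x)\,dx$, Plancherel's theorem gives $\|w\|^2=\mathcal C(\rho_\psi)$. Hence

$$\langle\psi\otimes\eta,H\,\psi\otimes\eta\rangle=\alpha^2\mathcal E(\psi)+\int\|(a(k)+\alpha w(k))\eta\|^2\,dk .$$

The last term vanishes for a coherent state, which can be approximated from $\mathcal F_0$ in the form norm of $\mathcal N$. Thus $E_{PT}^{(N,\alpha)}$ is the infimum over product states, as in [AH], and $E^{(N,\alpha)}\le E_{PT}^{(N,\alpha)}$.

**The form factor.** A given vector in $\mathcal Q$ has all its phonon momenta in some ball $|k|\le\kappa$. Its energy does not change if we set $v(x)(k)=0$ for $|k|>\kappa$. We do so from now on; no estimate will depend on $\kappa$.

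Then $v$ is a uniformly continuous map from $\mathbb R^3$ into the real subspace $\mathfrak h_{\mathbb R}=\{f\in\mathfrak h: f(-k)=\overline{f(k)}\}$, on which the inner product is real. For bounded, compactly supported $\rho\ge0$,

$$\Big\|\int\rho(x)v(x)\,dx\Big\|^2\le\mathcal C(\rho).\tag{2}$$

Nothing else about $v$ will be used.

**Test functions.** Let $\mathcal L$ be the space of antisymmetric, compactly supported Lipschitz functions on $\mathbb R^{3N}$. Define

$$e_\delta=\inf\big\{\mathcal E(\psi)-\delta\langle\psi,T\psi\rangle:\ \psi\in\mathcal L,\ \|\psi\|=1\big\}.$$

Every $\psi\in\mathcal L$ is a limit, uniformly and in $H^1$, of elements of $\bigwedge^NC_c^\infty$ supported in a fixed compact set. Since $|A|^2$ and $W$ are locally integrable, it follows that $E_{PT}^{(N,\alpha)}=\alpha^2e_0$.

We regard elements of the algebraic tensor product $\mathcal L\otimes\mathcal F_0$ as $\mathcal F$-valued functions of $X=(x_1,\dots,x_N)$.

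## 3. Averaging over cubes

An *$s$-cell* is a cube $s(m+[0,1)^3)$ with $m\in\mathbb Z^3$. Let $M_s$ be the operator that replaces a function on $\mathbb R^3$ by its mean value on each $s$-cell.

**Lemma 1.** *Let $g$ be a compactly supported Lipschitz function from $\mathbb R^3$ into a finite-dimensional subspace of $\mathfrak h$. Then for every $\ell>0$*

$$\Big|\int\langle v-M_\ell v,\,g\rangle\,dx\Big|\le9\sqrt\ell\;\Gamma(g),\qquad\text{where}\quad \Gamma(g)=\sum_{r=1}^3\int\|\partial_rg(x)\|\,dx .$$

*Proof.* We claim that

$$\|M_sv(x)\|\le\sqrt{3/s},\qquad \int\|g-M_sg\|\,dx\le s\,\Gamma(g).\tag{3}$$

Let $Q$ be an $s$-cell. Comparing $Q$ with the ball of equal volume centred at $x$ gives $\int_Q|x-y|^{-1}dy\le2\pi(3/4\pi)^{2/3}s^2<3s^2$. The first bound is therefore (2) with $\rho=s^{-3}1_Q$.

The second bound is the Poincaré inequality. To prove it, join $x,y\in Q$ by three segments parallel to the axes. The increment of $g$ along the $r$-th segment is at most the integral of $\|\partial_rg\|$ over the whole chord of $Q$ containing that segment. Average over $y\in Q$, integrate over $x\in Q$, and sum over $Q$.

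Since $M_s$ is symmetric and $M_sM_{s/2}=M_s$, (3) gives

$$\Big|\int\langle M_{s/2}v-M_sv,\,g\rangle\,dx\Big|=\Big|\int\langle M_{s/2}v,\,g-M_sg\rangle\,dx\Big|\le\sqrt{6s}\;\Gamma(g).$$

Sum over $s=\ell,\ell/2,\ell/4,\dots$. The lemma follows because $M_sv\to v$ uniformly as $s\to0$, and $\sqrt6/(1-2^{-1/2})<9$. ∎

## 4. Electrons in a region of given volume

**Lemma 2.** *Let $0<\delta\le\frac12$ and $\ell=\delta/(1000N)$. Let $\Omega$ be any union of $n$ $\ell$-cells. If $\Psi\in\mathcal L\otimes\mathcal F_0$ vanishes outside $\Omega^N$, then*

$$\langle\Psi,H\Psi\rangle\ge\Big(\alpha^2e_\delta-\frac n2-1\Big)\|\Psi\|^2 .$$

*Proof.* Normalize $\Psi$ and write $\langle\,\cdot\,\rangle$ for expectations in $\Psi$. The function $M_\ell v$ takes at most $n$ values on $\Omega$. Let $P$ be the orthogonal projection in $\mathfrak h$ onto their span, and let $P^\perp=1-P$. Split the number operator accordingly, $\mathcal N=\mathcal N_P+\mathcal N_\perp$. Then $H=H_1+H_2$, where

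$$
\begin{aligned}
H_1&=\alpha^2\big((1-\delta)T+W\big)+\alpha\sum_j\phi(Pv(x_j))+\mathcal N_P,\\
H_2&=\alpha^2\delta\,T+\alpha\sum_j\phi(P^\perp v(x_j))+\mathcal N_\perp .
\end{aligned}
$$

*Step 1: $\langle H_1\rangle\ge\alpha^2e_\delta-n/2$.* Choose an orthonormal basis $f_1,\dots,f_d\in\mathfrak h_{\mathbb R}$ of $P\mathfrak h$, where $d\le n$. Use the Schrödinger representation

$$\mathcal F\cong L^2(\mathbb R^d,dq)\otimes\mathcal F(P^\perp\mathfrak h),\qquad a(f_p)=\alpha q_p+\frac1{2\alpha}\frac{\partial}{\partial q_p}.$$

With $z=\sum_pq_pf_p$ we have

$$\phi(Pv(x))=2\alpha\langle z,v(x)\rangle,\qquad \mathcal N_P=-\frac{\Delta_q}{4\alpha^2}+\alpha^2\|z\|^2-\frac d2 .$$

Dropping the nonnegative term $-\Delta_q/(4\alpha^2)$ gives

$$H_1\ge\alpha^2h_z-\frac n2,\qquad h_z=(1-\delta)T+W+2\sum_j\langle z,v(x_j)\rangle+\|z\|^2 .$$

Fix $z$, take a normalized $\psi\in\mathcal L$, and put $w=\int\rho_\psi v\,dx$. By (2), the last two terms of $h_z$ have expectation

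$$2\langle z,w\rangle+\|z\|^2\ge-\|w\|^2\ge-\mathcal C(\rho_\psi).$$

So $h_z\ge e_\delta$ on $\mathcal L$. For fixed $q$, the components of $\Psi$ in an orthonormal basis of $\mathcal F(P^\perp\mathfrak h)$ belong to $\mathcal L$. Summing over these components and integrating over $q$ completes Step 1.

*Step 2: $\langle H_2\rangle\ge-1$.* Let $\int_{x_j=x}$ denote integration over all electron positions except $x_j$, which is set equal to $x$. Define $g(x)\in\mathfrak h$ by

$$\langle f,g(x)\rangle=\sum_j\int_{x_j=x}\big\langle\Psi(X),a(P^\perp f)\Psi(X)\big\rangle_{\mathcal F}\qquad(f\in\mathfrak h).$$

Since $\Psi$ is a finite sum of products, $g$ satisfies the hypotheses of Lemma 1.

For $x\in\Omega$ we have $P^\perp M_\ell v(x)=0$, and for $x\notin\Omega$ we have $g(x)=0$. Hence $\langle M_\ell v(x),g(x)\rangle=0$ for every $x$, and

$$\Big\langle\sum_j\phi(P^\perp v(x_j))\Big\rangle=2\operatorname{Re}\int\langle v,g\rangle\,dx=2\operatorname{Re}\int\langle v-M_\ell v,\,g\rangle\,dx .\tag{4}$$

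To bound $\Gamma(g)$, let $D_{j,r}$ be the $r$-th component of $D_j$. The product rule gives, for almost every $x$,

$$\langle f,\partial_rg(x)\rangle=\sum_j\int_{x_j=x}\Big[\big\langle iD_{j,r}\Psi,\,a(P^\perp f)\Psi\big\rangle_{\mathcal F}+\big\langle a^*(P^\perp f)\Psi,\,iD_{j,r}\Psi\big\rangle_{\mathcal F}\Big].$$

Here we replaced $\partial_{j,r}$ by $iD_{j,r}=\partial_{j,r}+iA_r(x_j)$, which is allowed because the two terms containing $A$ cancel.

Both $\|a(P^\perp f)\eta\|$ and $\|a^*(P^\perp f)\eta\|$ are at most $\|f\|\,\|(\mathcal N_\perp+1)^{1/2}\eta\|$. Take the supremum over $\|f\|=1$, integrate over $x$, and use the Cauchy–Schwarz inequality:

$$\Gamma(g)\le2\sum_{j,r}\|D_{j,r}\Psi\|\,\langle\mathcal N_\perp+1\rangle^{1/2}\le2\sqrt{3N}\,\langle T\rangle^{1/2}\langle\mathcal N_\perp+1\rangle^{1/2}.$$

By (4) and Lemma 1,

$$\alpha\,\Big|\Big\langle\sum_j\phi(P^\perp v(x_j))\Big\rangle\Big|\le36\,\alpha\sqrt{3N\ell}\,\langle T\rangle^{1/2}\langle\mathcal N_\perp+1\rangle^{1/2}\le972\,N\ell\,\alpha^2\langle T\rangle+\langle\mathcal N_\perp\rangle+1 .$$

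Since $972N\ell\le\delta$, this completes Step 2. ∎

## 5. Localization

**Lemma 3.** *For every $0<\delta\le\frac12$ and every integer $K\ge1$,*

$$E^{(N,\alpha)}\ge\alpha^2e_\delta-4NK^3-1-10^7\,\frac{\alpha^2N^3}{K^2\delta^2}.\tag{5}$$

*Proof.* Let $\ell=\delta/(1000N)$ and $R=K\ell$. Let $\chi(t)=\cos(\pi t/2)$ for $|t|\le1$, and $\chi(t)=0$ otherwise. For $\mathbf m=(m_1,\dots,m_N)\in(\mathbb Z^3)^N$ put

$$\chi_{\mathbf m}(X)=\prod_{j=1}^N\prod_{r=1}^3\chi(x_{j,r}/R-m_{j,r}).$$

Then $\sum_{\mathbf m}\chi_{\mathbf m}^2=1$, and $\sum_{\mathbf m}|\nabla\chi_{\mathbf m}|^2=3\pi^2N/(4R^2)$ almost everywhere.

To preserve antisymmetry, we group these functions according to the set of sites that they use. For $S\subset\mathbb Z^3$ with $1\le|S|\le N$, let

$$J_S=\Big(\sum_{\mathbf m:\ \{m_1,\dots,m_N\}=S}\chi_{\mathbf m}^2\Big)^{1/2}.$$

Each $J_S$ is symmetric in $x_1,\dots,x_N$, and $\sum_SJ_S^2=1$. The Euclidean norm is 1-Lipschitz, so $J_S$ is Lipschitz and $|\nabla J_S|^2$ is at most the corresponding sum of the $|\nabla\chi_{\mathbf m}|^2$. Hence $\sum_S|\nabla J_S|^2\le10N/R^2$.

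Let $\Psi\in\mathcal Q$ be normalized. The vectors $J_S\Psi$ lie in $\mathcal L\otimes\mathcal F_0$, and only finitely many are nonzero. Since $\sum_SJ_S\nabla J_S=0$, expanding the kinetic energy gives the IMS formula

$$\langle\Psi,H\Psi\rangle=\sum_S\langle J_S\Psi,HJ_S\Psi\rangle-\alpha^2\Big\langle\Psi,\sum_S|\nabla J_S|^2\,\Psi\Big\rangle .$$

The vector $J_S\Psi$ vanishes outside $\Omega_S^N$, where $\Omega_S=\bigcup_{m\in S}\big(Rm+[-R,R)^3\big)$. This set is a union of at most $8NK^3$ $\ell$-cells. Apply Lemma 2 to each $J_S\Psi$. Then (5) follows from $\sum_S\|J_S\Psi\|^2=1$ and $10N/R^2=10^7N^3/(K\delta)^2$. ∎

## 6. Proof of the theorem

It remains to restore the fraction $\delta$ of the kinetic energy. From now on, $C$ denotes constants with the dependence stated in the theorem.

**Lemma 4.** *The number $e_0$ is finite, and $e_\delta\ge e_0-C\delta N^3$ for $0\le\delta\le\frac12$.*

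*Proof.* Let $\psi\in\mathcal L$ be normalized, and put $t=\langle\psi,T\psi\rangle$. Hardy's inequality $\|u/|x|\|\le2\|\nabla u\|$ and the diamagnetic inequality give

$$\langle\psi,|x_j-y|^{-1}\psi\rangle\le2\|D_j\psi\|,$$

whether $y$ is a fixed point or the position of another electron. Since $\sum_j\|D_j\psi\|\le\sqrt{Nt}$, both $\mathcal C(\rho_\psi)$ and $\sum_{j<l}\langle\psi,|x_j-x_l|^{-1}\psi\rangle$ are at most $2N^{3/2}\sqrt t$. Applying also (1) to $|\psi|$ in each variable, we get

$$|\mathcal E(\psi)-t|\le\frac t4+c_VN+2(1+|\nu|)N^{3/2}\sqrt t\le\frac t2+CN^3.\tag{6}$$

Thus $e_0\ge-CN^3$ and $t\le2\mathcal E(\psi)+CN^3$. Consequently

$$e_\delta\ge(1-2\delta)e_0-C\delta N^3 ,$$

and it suffices to show that $e_0\le CN^3$.

Fix a normalized $u\in C_c^\infty((0,1)^3)$. The functions $y\mapsto\sqrt N\,u(Ny_1-j,y_2,y_3)$, for $0\le j<N$, are normalized and have disjoint supports in the unit cube. Their Slater determinant has

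$$t\le2N^3\|\nabla u\|^2+2N\|u\|_\infty^2\int_{[0,1]^3}|A|^2 .$$

By (6), its energy is at most $CN^3$. ∎

*Proof of the theorem.* The upper bound was shown in Section 2. Lemmas 3 and 4 give

$$E_{PT}^{(N,\alpha)}-E^{(N,\alpha)}\le CN\Big((N\alpha)^2\delta+K^3+\frac{(N\alpha)^2}{K^2\delta^2}\Big).$$

Define $\lambda\ge1$ by $\lambda^{11}=(N\alpha)^2$, and choose $\delta=\frac12\lambda^{-2}$ and $K=\lceil\lambda^3\rceil$. Each of the three terms in parentheses is then at most $8\lambda^9$. Finally, $N\lambda^9=N^{29/11}\alpha^{18/11}$. ∎

## 7. Remarks

**Other statistics.** The Pauli principle was never used to estimate anything. The proof therefore also applies to distinguishable particles and to particles with spin. It applies to bosons if the Slater determinant is replaced by the symmetrized product.

**The a priori bound.** The concavity lemma of [AH] uses a lower bound $-CN^2$ on the Pekar–Tomasevich energy. For $\nu<2$ and no external fields, that energy is in fact of order $-N^{7/3}$ [GM]. The present proof needs only the elementary bound $-CN^3$, so it establishes the $N$-dependence stated in [AH] for every $\nu\in\mathbb R$.
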